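\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\BZ}{\mathbb{Z}}

\begin{document}

\title{An upper bound theorem for Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible order of growth of every flag number of a Bruhat interval $[u,v]$ of fixed length $r$, as a function of $n=\ell(v)$ and uniformly over all Coxeter groups. In particular, the largest such interval has order $n^{\lfloor r/3\rfloor}$ elements. When $3$ divides $r$, we also find the leading coefficients, all attained by one family of intervals in rank three. Reading conjectured in 2004 that dual stacked polytopes give the upper bound, which would imply linear growth. We show that this conjecture is false.
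\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Flag numbers of Bruhat intervals}

Let $(W,S)$ be a Coxeter system, and let $[u,v]$ be a Bruhat interval of length $r=\ell(v)-\ell(u)\ge 1$. For a composition $g=(g_1,\dots,g_j)$ of $r$, the flag number $f_g(u,v)$ counts the chains
\[
u=x_0<x_1<\cdots<x_j=v,\qquad \ell(x_a)-\ell(x_{a-1})=g_a .
\]
Let $F_g(n)$ be the maximum of $f_g(u,v)$ over all Coxeter systems and all intervals of length $r$ with $\ell(v)\le n$. We put
\[
e(g)=\min\bigl(\lfloor r/3\rfloor,\ r-\max_a g_a\bigr).
\]

\begin{thmintro}[Proposition~\ref{prop:upper} \& Proposition~\ref{prop:lower}]\label{thm:1}
There are positive constants $c_r,C_r$, depending only on $r$, such that
\[
c_r\,n^{e(g)}\le F_g(n)\le C_r\,n^{e(g)}
\]
for all compositions $g$ of $r$ and all $n\ge r$.
\end{thmintro}

So the maximal number of elements of rank $i$ has order $n^{\min(i,\,r-i,\,\lfloor r/3\rfloor)}$, and the maximal size of the interval has order $n^{\lfloor r/3\rfloor}$. The latter is also the maximal order of the coefficients of the Kazhdan--Lusztig polynomial $P_{u,v}$ (Corollary~\ref{cor:KL}).

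Only finitely many intervals of a given length occur in finite Coxeter groups, by Dyer \cite{Dy91}. Those of length four in Weyl groups were listed by Hultman \cite{Hu03}. In infinite groups, already the intervals of length three are unbounded. An interval of length $r$ with $\ell(v)\le n$ has at most $n$ coatoms, so it is natural to compare it with an $(r-1)$-polytope with $n$ facets. For polytopes, McMullen's theorem \cite{Mc70} gives the larger exponent $\lfloor (r-1)/2\rfloor$ as soon as $r=5$ or $r\ge7$.

\subsection{Extremal intervals}

Consider the Coxeter group with three generators $a,b,c$ and no braid relations. Let $w_n=abcabc\cdots$ be the element spelled by the first $n$ letters of the periodic word. For a composition $g=(g_1,\dots,g_j)$ of $3t$, let $\theta_g$ be the coefficient of $\xi_1^{g_1}\cdots \xi_j^{g_j}$ in
\begin{equation}\label{eq:theta}
\Bigl(\tfrac13\bigl((\xi_1+\cdots+\xi_j)^3-\xi_1^3-\cdots-\xi_j^3\bigr)\Bigr)^t .
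\end{equation}

\begin{thmintro}[Proposition~\ref{prop:sharpupper} \& Proposition~\ref{prop:sharplower}]\label{thm:2}
Let $r=3t$. For every composition $g$ of $r$, both $F_g(n)$ and $f_g(w_{n-r},w_n)$ are equal to
\[
\theta_g\,\frac{n^t}{t!}+O(n^{t-1/2}).
\]
\end{thmintro}

For instance, the largest number of maximal chains is asymptotic to $(3t)!\,n^t/(3^t\,t!)$. We do not determine the leading coefficients when $3\nmid r$, or when $e(g)<t$, which is the case $\theta_g=0$.

\subsection{Reading's conjecture}

The problem of maximizing flag numbers for given $\ell(u)$ and $\ell(v)$ was studied by Reading \cite{Re04}, in terms of the $cd$-index. He realized dual stacked $d$-polytopes with $d+k+1$ facets as Bruhat intervals with $\ell(u)=k$ and $\ell(v)=d+k+1$. He conjectured that their $cd$-index is a coefficientwise upper bound for all intervals with these two lengths. As evidence, he bounded the flag $h$-vectors of lower intervals by those of Boolean algebras.

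\begin{thmintro}[Proposition~\ref{prop:reading}]\label{thm:3}
Reading's conjecture is false. It fails for the interval $[abca,\ abcabcabca]$, for every $d\ge5$ and all large $k$, for every $k\ge1$ and arbitrarily large $d$, and in the symmetric group $S_{28}$.
\end{thmintro}

The counterexamples are elementary. The main work lies in Theorems~\ref{thm:1} and~\ref{thm:2}, which give the growth rates that replace the conjectured ones. We leave the cases $k=0$ and $d\le4$ of the conjecture aside.

\subsection{Strategy of the proof}

Fix a reduced word for $v$. A reduced subword for $u$ omits $r$ positions, and we call every third omitted position a pivot. Between consecutive pivots we only see Bruhat intervals of length at most two, which have at most four elements. This explains the exponent $\lfloor r/3\rfloor$, provided that $u$ can be split at a given pivot in a bounded number of ways.

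We prove such a bound in \S\ref{sec:cuts}. Different splittings are connected by the flips of subword complexes \cite{KM04,PS13}. Each flip that changes the splitting is a reflection in a small root in the sense of Brink and Howlett \cite{BH93}. Dyer's reflection subgroups bound the rank, and an analysis of the large edge labels makes the count independent of the group.

\section{Preliminaries}

Throughout, implied constants depend only on $r$. We write $[n]=\{1,\dots,n\}$.

\subsection{Roots}\label{sec:roots}

We follow \cite[Chapter 4]{BB05}. We use the standard geometric representation, with simple roots $\alpha_s$ and $(\alpha_s,\alpha_{s'})=-\cos(\pi/m_{ss'})$. Two generators are \emph{adjacent} if $m_{ss'}\ge3$. The reflection in a positive root $\beta$ is denoted by $s_\beta$.

Let $N(w)$ be the set of positive roots $\delta$ with $w\delta<0$. It has $\ell(w)$ elements. Any two of its elements have inner product greater than $-1$, since otherwise their positive span would contain infinitely many roots. We have
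\begin{equation}\label{eq:length}
\ell(yw^{-1})=\ell(y)+\ell(w)-2\,|N(y)\cap N(w)|.
\end{equation}
We call $y$ a \emph{prefix} of $u$ if $\ell(u)=\ell(y)+\ell(y^{-1}u)$. In that case $N(y^{-1})\subset N(u^{-1})$.

A sequence $(s_0,\dots,s_k)$ in $S$ defines roots $\beta_0=\alpha_{s_0}$ and $\beta_i=s_i\beta_{i-1}$. We call the sequence \emph{admissible} if
\[
-1<(\beta_{i-1},\alpha_{s_i})<0\qquad\text{for }1\le i\le k .
\]
The roots obtained from admissible sequences are the \emph{small roots}. If $S$ is finite, then there are finitely many small roots; see \cite{BH93} or \cite[\S4.7]{BB05}. The $\beta_i$ have increasing height, so admissible sequences in a fixed system of finite rank have bounded length.

\subsection{Bruhat intervals}\label{sec:bruhat}

Let $\bfv$ be a reduced word of length $n$ for $v$. For $X\subset[n]$, let $v_X$ be the product of the letters in the positions $X$. By the subword property, every chain $u=x_0<\cdots<x_j=v$ has a \emph{witness}. This is a sequence
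\[
X_0\subset X_1\subset\cdots\subset X_j=[n]
\]
such that the letters in $X_a$ form a reduced word for $x_a$. The set $[n]\setminus X_0$ has $r$ elements, called the \emph{omitted positions}. Those in $X_a\setminus X_{a-1}$ are said to have \emph{level} $a$.

Every interval of length two has four elements \cite[\S2.7]{BB05}. Hence an interval of length three with $N$ coatoms has $N$ atoms and $2N$ maximal chains. Let $h\in\BZ_{\ge0}^j$ have sum $3$. The number of weakly increasing sequences from the bottom to the top of this interval with length increments $h$ is
\begin{equation}\label{eq:crown}
\begin{cases}
1,&\text{if $h$ has one nonzero entry};\\
N,&\text{if $h$ has two nonzero entries};\\
2N,&\text{if $h$ has three nonzero entries}.
\end{cases}
\end{equation}
We call $h$ \emph{spread} in the last two cases, and set $\omega(h)=1$ and $\omega(h)=2$ respectively. Then the cubic in \eqref{eq:theta} is $\sum\omega(h)\xi^h$, summed over the spread $h$.

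We shall use the following theorem of Dyer.

\begin{thm}[{\cite[Theorem 1.4 and the proof of Proposition 2.1]{Dy91}, \cite{Dy90}}]\label{thm:dyer}
An interval $[u,v]$ of length $r$ is isomorphic to a Bruhat interval $[u',v']$ in a Coxeter system of rank at most $r$, where the length of $v'$ in that system is at most $\ell(v)$.
\end{thm}

The smaller group is generated by the $r$ reflections along a maximal chain of $[u,v]$. Its Bruhat graph is identified with the subgraph of the Bruhat graph of $W$ induced on the coset containing $[u,v]$. The inequality of lengths follows, because the length of an element is the number of edges pointing to it.

\subsection{Periodic words}\label{sec:periodic}

In a Coxeter group with all $m_{ss'}=\infty$, a word is reduced if and only if no two consecutive letters are equal, and reduced words are unique. Deleting three consecutive letters from $w_N$ gives $w_{N-3}$. Deleting one letter gives a reduced word. Therefore $[w_{N-3},w_N]$ has exactly $N$ coatoms for every $N\ge3$.

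\section{Small roots and cuts}\label{sec:cuts}

\subsection{A uniform bound for small roots}

In rank two, the number of small roots grows with the edge label. The next lemma shows that this is the only source of growth in bounded rank. A full description of the small roots was given by Brink \cite{Br98}; we include a direct proof of what we need.

\begin{lem}\label{lem:small}
There is a constant $L_r$ with the following property. In any Coxeter system of rank at most $r$, an admissible sequence containing at least three different letters has length at most $L_r$.
\end{lem}

\begin{proof}
Let $\beta=\sum c_x\alpha_x$ be the current root as we run through the sequence. A step at $x$ increases $c_x$ by $-2(\beta,\alpha_x)$, makes $(\beta,\alpha_x)$ positive, and leaves the other coefficients unchanged.

By induction, all nonzero coefficients are at least $1$. Indeed, suppose that a new letter $y$ enters. Since $-1<(\beta,\alpha_y)<0$, it is adjacent to exactly one letter $x$ of the current support. Moreover $m_{xy}<\infty$ and $c_x<2$, and $y$ receives the coefficient $2c_x\cos(\pi/m_{xy})\ge c_x$. We call $x$ the \emph{parent} of $y$. The letters of the sequence thus induce a tree in the Coxeter graph, rooted at $s_0$.

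Steps at letters other than $x$ do not increase $(\beta,\alpha_x)$. So once $(\beta,\alpha_x)\le-1$, the letter $x$ never occurs again, and we say it is \emph{frozen}.

Call an edge of the tree \emph{heavy} if its label $m$ is at least $7$. The number $\kappa=2\cos(\pi/m)$ then satisfies
\[
\kappa^2>3,\qquad \kappa(\kappa^2-2)>2 .
\]

(a) \emph{If $y\ne s_1$ enters along a heavy edge, then its parent $x$ becomes frozen.}

Here $x$ already has a neighbour in the support. So after the step we have
\[
(\beta,\alpha_x)\le c_x-\tfrac12-\tfrac12\kappa^2c_x\le-1 .
\]

(b) \emph{Suppose that $x=s_0$ and $y=s_1$ are joined by a heavy edge. Then $x$ recurs at most once, and deleting this recurrence leaves an admissible sequence.}

Consider the first recurrence of $x$. Just before it, we have $c_x=1$ and $c_y=b\ge\kappa$. If $x$ had a second neighbour in the support, it would be frozen by the estimate in (a). Hence $y$ is its only neighbour in the support, and the step gives $c_x=\kappa b-1>2$. No further neighbour of $x$ can enter afterwards.

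Any child of $y$ has coefficient at least $\kappa$. So if $y$ has a child in the support while $c_x=\kappa b-1$ and $c_y=b$, then
\begin{equation}\label{eq:frozen}
(\beta,\alpha_y)\le b-\tfrac12\kappa(\kappa b-1)-\tfrac12\kappa=-\tfrac12b(\kappa^2-2)<-1 .
\end{equation}
Thus $y$ is frozen by the recurrence of $x$ if it already has a child. Otherwise the sequence begins with $x,y,x$, and $b=\kappa$. A fourth letter $y$ would give $c_y=\kappa(\kappa^2-2)>2$, and then no third generator could ever enter. So the fourth letter is a child of $y$, and \eqref{eq:frozen} applies after that step.

In both cases $y$ does not occur after the recurrence of $x$. Hence $(\beta,\alpha_x)$ stays positive, and $x$ does not occur again either. All later steps are at letters not adjacent to $x$, so they are unaffected by the deletion. This proves (b).

After deleting at most one term, we may therefore assume that the parent in each heavy edge never occurs after its child has entered. Let $W^\flat$ be the Coxeter group of the same tree, with each heavy label replaced by $3$. Let $\beta^\flat=\sum c_z^\flat\alpha_z$ be the current root when the same sequence is run in $W^\flat$. For a letter $z$, let $\lambda_z\ge1$ be the product of the numbers $\kappa$ over the heavy edges between $s_0$ and $z$.

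We claim that $c_z=\lambda_zc_z^\flat$ at all times. Assume this before a step at $z$, and compare the contributions of the neighbours of $z$ to the inner product with $\alpha_z$.
\begin{itemize}
\item A neighbour $x$ along an edge that is not heavy has $\lambda_x=\lambda_z$.
\item A parent $x$ along a heavy edge contributes $-\frac12\kappa c_x=-\frac12\lambda_zc_x^\flat$.
\item A child along a heavy edge has not yet entered.
\end{itemize}
Hence $(\beta,\alpha_z)=\lambda_z(\beta^\flat,\alpha_z)$, and the claim persists. This identity also shows that the sequence is admissible in $W^\flat$. There are finitely many systems of rank at most $r$ with all labels at most $6$, so the lemma follows from \S\ref{sec:roots}.
\end{proof}

\subsection{Covers among prefixes}

We write $x\lessdot y$ if $y$ covers $x$ in the Bruhat order.

\begin{lem}\label{lem:cover}
Suppose that $x\lessdot y$ and that both are prefixes of $u$. Then $x=ys_\beta$ for a small root $\beta$.
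\end{lem}

\begin{proof}
Write $x=ys_\beta$ with $\beta\in N(y)$. The map $\delta\mapsto\delta'=-s_\beta\delta$ splits $N(s_\beta)\setminus\{\beta\}$ into pairs, with
\[
\delta+\delta'=2(\delta,\beta)\beta,\qquad (\delta,\beta)=(\delta',\beta)>0 .
\]
Since $y\beta<0$, each pair meets $N(y)$. By \eqref{eq:length} and $\ell(x)=\ell(y)-1$, each pair meets $N(y)$ in exactly one root, say $\delta$. Then $y\delta<0$ and $x\delta=-y\delta'<0$. So $-y\delta\in N(y^{-1})$ and $-x\delta\in N(x^{-1})$, and both roots lie in $N(u^{-1})$. Their inner product $1-2(\delta,\beta)^2$ is therefore greater than $-1$. We have shown that
\begin{equation}\label{eq:prop}
(\delta,\beta)<1\qquad\text{for all }\delta\in N(s_\beta)\setminus\{\beta\}.
\end{equation}

We show by induction on $\ell(s_\beta)$ that a positive root with property \eqref{eq:prop} is small. If $\beta$ is not simple, choose $s$ with $(\beta,\alpha_s)>0$. Then $\alpha_s\in N(s_\beta)$, so the positive root $\gamma=s\beta$ satisfies $-1<(\gamma,\alpha_s)<0$. In particular $\alpha_s\notin N(s_\gamma)$.

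For $\delta\in N(s_\gamma)$, both $\delta$ and $-s_\gamma\delta$ lie in $N(s_\gamma)$, so neither is $\alpha_s$. It follows that $s$ maps $N(s_\gamma)$ into $N(s_\beta)\setminus\{\alpha_s\}$. Thus $\gamma$ satisfies \eqref{eq:prop} and $\ell(s_\gamma)<\ell(s_\beta)$. Appending $s$ to an admissible sequence for $\gamma$ gives one for $\beta$.
\end{proof}

\begin{cor}\label{cor:cover}
In rank at most $r$, a prefix $y$ of $u$ covers at most $K_r$ prefixes of $u$, where $K_r$ depends only on $r$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:small}, boundedly many small roots involve three or more simple roots. For any other root $\beta$, the element $ys_\beta$ lies in a coset $yW_J$ with $|J|\le2$. Each such coset has at most two elements of length $\ell(y)-1$.
\end{proof}

\subsection{Cuts}

Let $\bfq=(s_1,\dots,s_n)$ be any word, not necessarily reduced.

\begin{defi}
An \emph{embedding} of $u$ in $\bfq$ is a set $U\subset[n]$ whose letters form a reduced word for $u$. For $0\le p\le n$, let $u_p(U)$ be the product of the letters in $U\cap[p]$. The elements obtained in this way are the \emph{cuts} of $u$ at $p$. They are prefixes of $u$.
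\end{defi}

The following is the usual passage to the greedy facet of a subword complex; see \cite{KM04,PS13}.

\begin{lem}\label{lem:greedy}
Suppose that $u$ has an embedding in $\bfq$. There is an embedding $U^*$ such that every cut $y$ at $p$ is the bottom of a chain
\[
y=y_0\lessdot y_1\lessdot\cdots\lessdot y_h=u_p(U^*),\qquad h\ge0,
\]
consisting of cuts at $p$.
\end{lem}

\begin{proof}
Let $U$ be an embedding. Call a position $i$ \emph{usable} if $s_i$ is a left descent of $u_{i-1}(U)^{-1}u$. Every position in $U$ is usable.

Suppose that $i\notin U$ is usable. By the exchange property, there is $i'\in U$ with $i'>i$ such that $(U\setminus\{i'\})\cup\{i\}$ is an embedding. This move fixes the cut at $p$ if $p<i$ or $p\ge i'$. Otherwise it inserts one letter into the reduced word for the cut, so it replaces the cut by a cover.

Each move decreases the sum of the positions. Hence we reach an embedding that consists exactly of its usable positions. This condition determines the embedding recursively from left to right, so it is unique.
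\end{proof}

\begin{prop}\label{prop:cuts}
Suppose that $W$ has rank at most $r$ and that $n-\ell(u)\le r$. Then $u$ has at most $D_r=(K_r+1)^r$ cuts at each position.
\end{prop}

\begin{proof}
A cut at $p$ has length between $p-r$ and $p$, so the chains in Lemma~\ref{lem:greedy} have $h\le r$. Descend from $u_p(U^*)$ and apply Corollary~\ref{cor:cover} at each step.
\end{proof}

\section{Growth of flag numbers}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
We have $F_g(n)=O(n^{e(g)})$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:dyer}, we may assume that $W$ has rank at most $r$. Fix a reduced word $\bfv$ for $v$, and choose a witness $(X_a)$ for each chain counted by $f_g(u,v)$. Then $X_0$ is an embedding of $u$ in $\bfv$. We encode the chain in two ways.

(a) \emph{We have $f_g(u,v)=O(n^t)$, where $t=\lfloor r/3\rfloor$.}

For $1\le i\le t$, let the \emph{pivot} $p_i$ be the $3i$-th omitted position from the left. Record $p_i$, its level, and the cut $y_i=u_{p_i}(X_0)$. Put $y_0=e$ and $y_{t+1}=u$.

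Removing the pivots divides the positions into segments $I_0,\dots,I_t$, possibly empty. Each segment contains at most two omitted positions, and $v_{X_0\cap I_i}=y_i^{-1}y_{i+1}$. Therefore
\[
v_{X_a\cap I_i}\in[\,y_i^{-1}y_{i+1},\ v_{I_i}\,],
\]
and this interval has at most four elements. Record $v_{X_a\cap I_i}$ for all $a$ and $i$.

These data determine the chain. By Proposition~\ref{prop:cuts}, each choice of pivots accounts for at most $(rD_r)^t\,4^{r(t+1)}$ chains. This proves (a).

(b) \emph{We have $f_g(u,v)=O(n^{r-g_b})$ for every $b$.}

Record the $r-g_b$ omitted positions whose level is not $b$, together with their levels and the cuts of $X_0$ at these positions. There are at most $(nrD_r)^{r-g_b}$ possible records.

For $a\ge b$, the set $X_a$ is the complement of the recorded positions of level greater than $a$. For $a<b$, the element $x_a$ is obtained from $u$ by inserting, at the recorded cuts, the letters of level at most $a$. So the record determines the chain, and (b) follows.
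\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
There is $c_r>0$ such that $F_g(n)\ge c_rn^{e(g)}$ for $n\ge r$.
\end{prop}

\begin{proof}
Write $e=e(g)$. The case $e=0$ is clear, so let $e\ge1$. Put $N=\lfloor(n-r+3e)/e\rfloor\ge3$. In a direct product of Coxeter groups, take the product of $e$ copies of $[w_{N-3},w_N]$ and $r-3e$ intervals of length one starting at the identity. This interval has length $r$, and its top has length at most $n$.

Form a weakly increasing list with $\min(g_a,2e)$ copies of each index $a$. It has at least $3e$ terms, because $r\ge3e$ and $r-\max_ag_a\ge e$. For $1\le i\le e$, group together the terms numbered $i$, $i+e$ and $i+2e$. They are not all equal, so they define a spread vector $h^{(i)}$. We have $\sum_ih^{(i)}\le g$ coordinatewise.

Use the increments $h^{(i)}$ in the $i$-th factor, and distribute the remaining increments among the factors of length one. By \eqref{eq:crown}, we obtain at least $N^e$ chains of type $g$.
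\end{proof}

\section{The leading coefficient}

Throughout this section, $r=3t$.

\subsection{Frames}

\begin{prop}\label{prop:sharpupper}
We have $F_g(n)\le\theta_g\binom nt+O(n^{t-1/2})$.
\end{prop}

\begin{proof}
As before, we assume that $W$ has rank at most $r$, and we fix $\bfv$ and a witness for each chain. Let $M=\lceil\sqrt n\,\rceil$. Divide the positions of $\bfv$ into at most $M$ consecutive \emph{boxes}, each of size at most $M$. Divide the omitted positions of each witness into $t$ successive triples.

(a) \emph{For all but $O(n^{t-1/2})$ chains, each triple lies in one box, and different triples lie in different boxes.}

Suppose that a triple meets two boxes. Then there is a box with last position $p$ such that the number $m$ of omitted positions in $[p]$ is not divisible by $3$. Fix $p$ and the cut $y$ at $p$, in $O(M)$ ways. The chain is then determined by two weakly increasing sequences, in the intervals
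\[
[\,y,\ v_{[p]}\,]\qquad\text{and}\qquad[\,y^{-1}u,\ v_{[p]}^{-1}v\,],
\]
of lengths $m$ and $r-m$. Since $\lfloor m/3\rfloor+\lfloor(r-m)/3\rfloor=t-1$, Proposition~\ref{prop:upper} gives $O(n^{t-1})$ such pairs of sequences.

Suppose instead that two triples lie in the same box. Then two pivots are at distance at most $M$, so there are $O(Mn^{t-1})$ choices of pivots. Each accounts for $O(1)$ chains, by the proof of Proposition~\ref{prop:upper}. This proves (a).

A \emph{frame} consists of boxes $B_1<\cdots<B_t$ and elements $z_i\le v_{B_i}$ with $\ell(z_i)=|B_i|-3$, subject to the following condition: replacing the letters in each $B_i$ by a reduced word for $z_i$ turns $\bfv$ into a reduced word for $u$. A frame is determined by its boxes and the cuts at their ends. So there are $O(M^t)$ frames by Proposition~\ref{prop:cuts}.

Let $N_i\le M$ be the number of coatoms of $[z_i,v_{B_i}]$. Each chain remaining after (a) is determined by a frame and a weakly increasing sequence in each $[z_i,v_{B_i}]$. The increment vectors of these sequences add up to $g$. By \eqref{eq:crown}, one frame accounts for at most
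\[
\theta_gN_1\cdots N_t+O(M^{t-1})
\]
chains, where the error covers the cases in which some increment vector is not spread. Since $M^{2t-1}=O(n^{t-1/2})$, it remains to prove the following.

(b) \emph{The sum of $N_1\cdots N_t$ over all frames is at most $\binom nt+O(M^{2t-1})$.}

The sum counts frames marked by positions $p_i\in B_i$ such that $v_{B_i\setminus\{p_i\}}$ is a coatom of $[z_i,v_{B_i}]$. At most $\binom nt$ marked frames have a marking shared with no other frame.

Suppose that two different frames have the same marking, and hence the same boxes. Let $i$ be the first index at which their elements $z_i$ and $z_i'$ differ. The two frames give the same cut $y$ just before $B_i$. Let $\bfq$ be the word formed by the letters in $B_i\setminus\{p_i\}$, followed by all letters of $\bfv$ after $B_i$.

Both $z_i$ and $z_i'$ are cuts of $y^{-1}u$ in $\bfq$, at the end of $B_i\setminus\{p_i\}$. They are different and have the same length. By Lemma~\ref{lem:greedy}, there is a strictly longer cut $z^*$ at that position. Hence
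\[
z^*\le v_{B_i\setminus\{p_i\}}\lessdot v_{B_i},\qquad \ell(v_{B_i})-\ell(z^*)\le2 .
\]
Moreover, $yz^*$ is a cut of $u$ in $\bfv$ at the end of $B_i$. So, given the first frame and $i$, there are at most $D_r$ choices for $z^*$, and at most two choices of $p_i$ for each of them. Each frame therefore has $O(M^{t-1})$ shared markings. This proves (b).
\end{proof}

\subsection{The periodic interval}

\begin{prop}\label{prop:sharplower}
We have $f_g(w_{n-r},w_n)\ge\theta_g\binom nt-O(n^{t-1})$.
\end{prop}

\begin{proof}
Identify the three generators with $\BZ/3\BZ$, so that the letter of $w_n$ in position $p$ is $p\bmod3$. Choose positions $2\le p_1<\cdots<p_t\le n-3$ with $p_{i+1}-p_i>2r+4$. There are $\binom nt-O(n^{t-1})$ choices. Choose also spread vectors $h^{(1)},\dots,h^{(t)}$ with sum $g$.

For $0\le a\le j$, put $m_{i,a}=h^{(i)}_1+\cdots+h^{(i)}_a$. Define $x_a$ by deleting from $w_n$, for each $i$, the positions
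\[
\{p_i,p_i+1,p_i+2\},\qquad\{p_i,p_i+2\},\qquad\{p_i\},\qquad\varnothing
\]
according as $m_{i,a}=0,1,2,3$. If $h^{(i)}$ has three nonzero entries, we allow $\{p_i+2\}$ in place of $\{p_i\}$. So there are $\theta_g$ choices for each tuple of positions.

Consecutive letters in the resulting words differ by $1$ or $2$. Hence the words are reduced. They are nested, with $x_0=w_{n-r}$ and $x_j=w_n$, so we obtain a chain of type $g$.

We show that the chain determines all the choices. Call an index $k$ a \emph{defect} of a word if its letters in positions $k$ and $k+1$ differ by $2$. The $i$-th triple creates two defects in $x_a$ if $m_{i,a}=1$, one if $m_{i,a}=2$, and none otherwise. These defects lie in $[p_i-r-1,\,p_i+1]$. Since $h^{(i)}$ is spread, the triple creates a defect for at least one $a$.

By the separation of the $p_i$, the defects of all the $x_a$ fall into $t$ recognizable clusters. Counting the defects in the $i$-th cluster tells us when $m_{i,a}$ is $1$ or $2$. The other values follow because $m_{i,a}$ is weakly increasing in $a$. Thus we recover every $h^{(i)}$.

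We now know how many letters were deleted to the left of each triple. So the defects determine the deleted positions whenever $m_{i,a}\in\{1,2\}$. These in turn determine $p_i$ and the choice between $\{p_i\}$ and $\{p_i+2\}$.
\end{proof}

\section{Further consequences}

\subsection{Comparison with dual stacked polytopes}

Let $P(d,k)$ be the dual of a stacked $d$-polytope with $n=d+k+1$ vertices, where $d\ge3$. It is obtained from a simplex by $k$ successive vertex truncations. It is simple, and it has
\[
V=d+1+k(d-1)\ \text{ vertices},\qquad \tfrac12dV\ \text{ edges},\qquad dn-\tbinom{d+1}2\ \text{ ridges},
\]
and $d!\,V$ complete flags.

Each flag number is a nonnegative linear combination of the coefficients of the $cd$-index \cite{BK91}. So Reading's conjecture implies that $f_g(u,v)\le f_g(P(d,k))$ whenever $\ell(u)=k$ and $\ell(v)=d+k+1$.

\begin{prop}\label{prop:reading}
This inequality fails in each of the following situations:
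\begin{enumerate}
\item for $[w_4,w_{10}]$, where $d=5$ and $k=4$;
\item for some interval, for each $d\ge5$ and all sufficiently large $k$;
\item for some interval, for each $k\ge1$ and all sufficiently large odd $d$;
\item for an interval in $S_{28}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Delete two nonconsecutive positions from $w_{10}$. The result is reduced. It determines the deleted positions, because its first letter and the differences of consecutive letters determine the retained ones. The two deleted positions are covered by two disjoint blocks of three consecutive positions, so the result is at least $w_4$. Hence the interval has at least $\binom92=36$ elements of corank two. But $P(5,4)$ has $35$ ridges.

(2) Take the product of $[w_{k_1},w_{k_1+3}]$, $[w_{k_2},w_{k_2+3}]$ and $d-5$ intervals of length one starting at the identity, where $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$. It has at least $k^2/4$ elements of rank two. The number of edges of $P(d,k)$ is linear in $k$.

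(3) Take generators $a,b,x_1,\dots,x_{2p}$ with no braid relations. Let $u=abab\cdots$ have length $k$, and put
\[
v=u\,x_1\cdots x_p\,u\,x_{p+1}\cdots x_{2p}\,u .
\]
Then $d=2k+2p-1$. The interval contains $u'x_ix_{i'}u''$ whenever $u=u'u''$ is a splitting of the word and $i<i'$ lie in the same half of $[2p]$. It contains $u'x_iu''x_{i'}u'''$ whenever $u=u'u''u'''$ is a splitting and $i\le p<i'$. This gives
\[
(k+1)p(p-1)+\tbinom{k+2}2p^2=\tfrac12(k+1)(k+4)p^2-(k+1)p
\]
elements of rank two. For fixed $k$, the number of edges of $P(d,k)$ is asymptotic to $2(k+1)p^2$. This is smaller for large $p$, since $k\ge1$.

(4) The interval $[s_2,\,s_2s_1s_3s_2]$ in $S_4$ has length three and four coatoms, so it has eight maximal chains. The product of seven copies is an interval in $S_{28}$ with $k=7$ and $d=20$. It has $21!\,(8/6)^7>157\cdot20!$ maximal chains. The polytope $P(20,7)$ has $154\cdot20!$ complete flags.
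\end{proof}

\subsection{Kazhdan--Lusztig polynomials}

We refer to \cite[Chapter 5]{BB05} for the polynomials $R_{u,v}$ and $P_{u,v}$ of Kazhdan and Lusztig \cite{KL79}. Write $\|P\|$ for the sum of the absolute values of the coefficients of $P$.

\begin{cor}\label{cor:KL}
The maximum of $\|P_{u,v}\|$ over all intervals of length $r$ with $\ell(v)\le n$ has order $n^{\lfloor r/3\rfloor}$.
\end{cor}

\begin{proof}
For a right descent $s$ of $y$, the polynomial $R_{x,y}$ equals either $R_{xs,ys}$ or $(q-1)R_{x,ys}+qR_{xs,ys}$. Hence $\|R_{x,y}\|\le3^{\ell(y)-\ell(x)}$ by induction on $\ell(y)$. Next, $-P_{u,v}$ is the part of degree less than $r/2$ of
\[
\sum_{u<x\le v}R_{u,x}P_{x,v}.
\]
Iterating, we see that $\|P_{u,v}\|$ is at most $3^r$ times the number of chains from $u$ to $v$. The upper bound follows from Theorem~\ref{thm:1}.

For an interval of length three with $N$ coatoms, the displayed sum is $N(q-1)+N(q-1)^2+R_{u,v}$. So the coefficient of $q$ in $P_{u,v}$ is at least $N-27$. Kazhdan--Lusztig polynomials are multiplicative over direct products. Taking $\lfloor r/3\rfloor$ copies of $[w_{N-3},w_N]$, as in Proposition~\ref{prop:lower}, gives the lower bound.
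\end{proof}

\begin{thebibliography}{KM04}

\bibitem[BK91]{BK91} M. Bayer and A. Klapper, \emph{A new index for polytopes}, Discrete Comput. Geom. \textbf{6} (1991), 33--47.

\bibitem[BB05]{BB05} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[Br98]{Br98} B. Brink, \emph{The set of dominance-minimal roots}, J. Algebra \textbf{206} (1998), 371--412.

\bibitem[BH93]{BH93} B. Brink and R. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. \textbf{296} (1993), 179--190.

\bibitem[Dy90]{Dy90} M. Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990), 57--73.

\bibitem[Dy91]{Dy91} M. Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. \textbf{78} (1991), 185--191.

\bibitem[Hu03]{Hu03} A. Hultman, \emph{Bruhat intervals of length 4 in Weyl groups}, J. Combin. Theory Ser. A \textbf{102} (2003), 163--178.

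\bibitem[KL79]{KL79} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[KM04]{KM04} A. Knutson and E. Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

\bibitem[Mc70]{Mc70} P. McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

\bibitem[PS13]{PS13} V. Pilaud and C. Stump, \emph{EL-labelings and canonical spanning trees for subword complexes}, in: Discrete geometry and optimization, Fields Inst. Commun. 69, Springer, 2013, 213--248.

\bibitem[Re04]{Re04} N. Reading, \emph{The $cd$-index of Bruhat intervals}, Electron. J. Combin. \textbf{11} (2004), Research Paper 74.

\end{thebibliography}

\end{document}
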